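# Every quasi-trisection comes from a gem: a short proof of the Casali–Cristofori theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casali and Cristofori proved that a gem of a compact 4-manifold induces a quasi-trisection. They also proved that a Kirby diagram with $s$ crossings yields a gem-induced trisection of genus $s+1$, and one of genus $m_\alpha$, the number of regions of one chessboard colour, when there are no dotted circles. We give short, self-contained proofs. The main step is a converse to the first theorem: every quasi-trisection is induced by a gem, with no stabilization. It reduces the second theorem to counting tunnels, and shows that genus $m_\alpha$ is attained with dotted circles too.

## 1. Introduction

### Definitions

We work in the PL category. Throughout, $M$ is a compact connected orientable 4-manifold whose boundary is empty, or connected and not a sphere. Let $\widehat M$ be $M$ with its boundary coned off. A *handlebody* is a ball with 1-handles attached.

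A *quasi-trisection* of $M$ is a decomposition $M=H_0\cup H_1\cup H_2$ into 4-manifolds with disjoint interiors such that, writing $H_{ij}=H_i\cap H_j$:

- $H_0$ is a 4-ball if $M$ is closed, and a collar of $\partial M$ otherwise;
- $H_1$ and $H_2$ are 4-dimensional handlebodies;
- $H_{01}$ and $H_{02}$ are 3-dimensional handlebodies, both bounded by the closed connected surface $\Sigma=H_0\cap H_1\cap H_2$.

Its *genus* is that of $\Sigma$. It is a *B-trisection* if $H_{12}$ is also a handlebody. In $\widehat M$ we replace $H_0$ by the cone $\widehat H_0$ on $H_{01}\cup H_{02}$, and we do not distinguish the two decompositions.

Let $\Gamma$ be a 5-regular multigraph with a proper edge-colouring by $\Delta=\{0,1,2,3,4\}$. Take a 4-simplex with vertices coloured by $\Delta$ for each vertex of $\Gamma$. For each $c$-coloured edge, glue the two corresponding simplices along their faces opposite $c$, respecting colours. If the resulting complex $K(\Gamma)$ is homeomorphic to $\widehat M$, then $\Gamma$ is a *gem* of $M$. An *$I$-residue* is a component of the spanning subgraph formed by the edges with colours in $I$. The simplices of $K(\Gamma)$ with colour set $J$ correspond to the $(\Delta\setminus J)$-residues.

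The constructions of [CC1] depend on a cyclic ordering $\varepsilon$ of the colours. By renaming colours we take $\varepsilon=(0,1,2,3,4)$. As in [CC1], the singular vertex of $K(\Gamma)$, if any, is required to have colour 4. Let $\Gamma_{\hat4}$ be $\Gamma$ without its 4-coloured edges. Its *regular genus* $\rho(\Gamma_{\hat4})$ with respect to $\varepsilon$ is the genus, summed over components, of the surface obtained by attaching discs to its cycles coloured $01$, $12$, $23$ and $30$.

Suppose $\Gamma_{\hat4}$ is connected. Let $\mu$ be the simplicial map from $K(\Gamma)$ to a triangle that sends the colour classes $\{4\},\{0,2\},\{1,3\}$ to the three vertices. The preimages of the barycentric stars of these vertices form a triple $\mathcal T(\Gamma)$. When $\mathcal T(\Gamma)$ is a B-trisection, it is called a *gem-induced trisection*.

### Results

**Theorem 1** ([CC1, Theorem 1]). *Every gem $\Gamma$ of $M$ yields a quasi-trisection of $M$ of genus $\rho(\Gamma_{\hat4})$. If $\Gamma_{\hat4}$ is connected, this quasi-trisection is $\mathcal T(\Gamma)$.*

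**Theorem 2** (strengthening [CC1, Theorem 2]). *Let $M$ have a handle decomposition without 3-handles, given by a connected Kirby diagram with $s$ crossings. Let $m_\alpha$ be the number of regions of colour $\alpha$ in a chessboard colouring of the diagram by $\alpha,\beta$. For every integer $g$ with $m_\alpha\le g\le s+1$, a gem-induced trisection of $M$ of genus $g$ can be constructed algorithmically.*

Casali and Cristofori obtain $g=s+1$, and also $g=m_\alpha$ when there are no dotted components. They assume that the dotted components are in "good position", which we do not need. Connectedness of the diagram is their standing convention, made explicit in [CC3, Theorem 1] and [CC4, §3.1]. It cannot be dropped; see the remark in Section 4.

Theorem 2 follows from the next result, which is the new ingredient.

**Theorem 3.** *Every quasi-trisection of $M$ is PL homeomorphic to $\mathcal T(\Gamma)$ for some gem $\Gamma$ of $M$ with $\Gamma_{\hat4}$ connected. In particular, every B-trisection is gem-induced.*

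### Previous work and comparison

Trisections were introduced by Gay and Kirby [GK]. Obtaining them from a map such as $\mu$ is due to Bell, Hass, Rubinstein and Tillmann [BHRT]. Spreer and Tillmann [ST] applied this to simple crystallizations.

The only earlier proof I know of the cases of Theorem 2 in [CC1] is the original one, on which [CC3, CC4, CC5] also rely. It has four stages:

1. A 4-coloured graph drawn over the diagram is shown to represent the surgered 3-manifold [C].
2. Edges of a fifth colour are added by rules involving "quadricolors" and highlighted arcs. Graph moves show that the result represents $M$ [CC2].
3. These edges are ordered so as to collapse $H_{12}$ to a graph [CC1].
4. A further sequence of graph moves gives genus $m_\alpha$ [CC2].

We use none of these stages. We build the trisection first, where both the manifold and the genus are evident, and then subdivide it into the dual cells of a gem. The tools are general position, regular neighbourhoods and handle cancellation.

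The language of fillings, and the idea of trading a neighbourhood between their members, go back to Takens [T] and Singhof [Si]; see [Sa] for recent developments. The point here is that trades *inside* $H_1$ and *inside* $H_2$ suffice, so the trisection never changes. I have not found Theorem 3 in the literature. Our proof of Theorem 1 restates the original construction in terms of dual cells, and the two lemmas of Section 4 are standard.

The original construction has one advantage, which is not part of the theorems: it gives small, explicitly drawn graphs. We claim no bound on the number of vertices.

### Regular neighbourhoods

We use the following standard facts [RS, Chapter 3]. Let $D$ be a subcomplex of a triangulated compact manifold $Q$. Let $N$ be its second derived neighbourhood and $F$ the frontier of $N$ in $Q$. Then $F$ is a properly embedded codimension-one submanifold that splits $Q$ into manifolds $N$ and $\overline{Q\setminus N}$. These constructions commute with restriction to subcomplexes. Moreover:

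**(R1)** If $D$ is a disjoint union of balls, of any dimensions, in $\partial Q$, then $N$ and $F$ are disjoint unions of balls and $\overline{Q\setminus N}\cong Q$.

**(R2)** If $\dim Q\le3$ and $D$ is a disjoint union of properly embedded codimension-one balls, then $(N,F)\cong(D\times[-1,1],D\times\{\pm1\})$, and $\overline{Q\setminus N}$ is $Q$ cut along $D$.

## 2. Gems as fillings

A *filling* of $\widehat M$ is a cover by compact polyhedra $C_0,\dots,C_4$ such that, for every nonempty $J\subseteq\Delta$, the set $C_J=\bigcap_{j\in J}C_j$ is a possibly empty manifold of dimension $5-|J|$ with

$$\partial C_J=\bigcup_{i\notin J}C_{J\cup\{i\}}. \tag{1}$$

The one exception is the singular point of $\widehat M$, if any, which lies in $C_4$ and in no other $C_i$. The components of the sets $C_J$ are the *pieces*. We write $C_{02}$ for $C_{\{0,2\}}$, and so on.

A gem gives a filling: let $C_i$ be the union of the dual cells of the $i$-coloured vertices of $K(\Gamma)$. The pieces of $C_J$ are the dual cells of the simplices with colour set $J$, and their 1-skeleta are the $(\Delta\setminus J)$-residues. All are balls, except for the cone dual to the singular vertex.

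To form the dual cells, choose the subdivision point of each simplex $\tau$ over the barycentre of $\mu(\tau)$. Then $\mu$ is simplicial on the derived subdivisions. It sends a derived simplex $\tau_0<\dots<\tau_k$ into the barycentric star of a vertex $v$ exactly when $\tau_0$ has a vertex over $v$. Hence

$$\mathcal T(\Gamma)=(C_4,\ C_0\cup C_2,\ C_1\cup C_3). \tag{2}$$

**Proof of Theorem 1.** Consider the triple on the right of (2). The set $H_1=C_0\cup C_2$ consists of 4-balls glued along the disjoint 3-balls of $C_{02}$. It is connected, because its 1-skeleton is $\Gamma$. So it is a handlebody, and so is $H_2$.

Likewise $H_{01}=C_{04}\cup C_{24}$ consists of 3-balls glued along the disjoint discs of $C_{024}$, and its 1-skeleton is $\Gamma_{\hat4}$. So it consists of one handlebody for each component of $\Gamma_{\hat4}$, as does $H_{02}$. Their common boundary is

$$\Sigma=C_{234}\cup C_{034}\cup C_{014}\cup C_{124}.$$

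This is $\Gamma_{\hat4}$ with discs attached to the cycles coloured $01,12,23,30$, so its genus is $\rho(\Gamma_{\hat4})$. If $\Gamma_{\hat4}$ is connected, then $C_4$ is a single cone and we are done.

Otherwise, choose 4-coloured edges joining the components of $\Gamma_{\hat4}$ in a tree. Each is a properly embedded arc $e\subset H_{12}$. It has a regular neighbourhood $e\times B^3$ in $H_1\cup H_2$ that meets $H_{12}$ in $e\times(\text{equatorial disc})$. Transfer these neighbourhoods to $C_4$. (This is the geometric form of the dipole cancellation in [CC1]; compare [MT, CC5].)

By (R1), $H_1$ and $H_2$ remain handlebodies. The components of $C_4$, of $H_{01}$ and of $H_{02}$ are joined by boundary connected sums, and those of $\Sigma$ by connected sums. All but at most one of the components of $C_4$ were balls, so their sum is a cone of the required type. ∎

**Lemma 4.** *Suppose that in a filling of $\widehat M$ the set $C_4$ is a cone on its connected boundary, and all other pieces are balls. Then the filling is PL homeomorphic to the filling of a gem $\Gamma$ with $\Gamma_{\hat4}$ connected.*

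*Proof.* Take the points of $C_\Delta$ as the vertices of $\Gamma$, and the arcs of $C_{\Delta\setminus\{c\}}$ as its $c$-coloured edges. By (1), each vertex is an endpoint of exactly one edge of each colour. Also $\Gamma\cap C_J$ is the spanning subgraph with colours $\Delta\setminus J$.

By (1), the interiors of the pieces partition $\widehat M$, and the boundary of a piece $P$ is a cell complex of smaller pieces. If $\dim P\ge2$, this complex is nonempty and connected, and hence so is its 1-skeleton $P\cap\Gamma$. If $\dim P\le1$, then $P\cap\Gamma=P$. Thus $P\mapsto P\cap\Gamma$ is a bijection from the pieces of $C_J$ to the $(\Delta\setminus J)$-residues, and it respects incidence.

The dual cells of $K(\Gamma)$ have the same incidence poset. In both decompositions every cell of positive dimension is the cone on its boundary. Coning, in order of increasing dimension, gives the homeomorphism. ∎

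## 3. Proof of Theorem 3

Call the colours $0,2$ *partners*, and likewise $1,3$. Write $a'$ for the partner of $a$. We use one operation on fillings.

**Recolouring.** Let $D\subset C_a$ be a compact polyhedron disjoint from $C_{a'}$. Triangulate so that $D$ and all the pieces are subcomplexes. Let $N$ be the second derived neighbourhood of $D$ in $C_a$, with frontier $F$ in $C_a$. To *recolour $D$* is to replace $C_a$ by $\overline{C_a\setminus N}$ and $C_{a'}$ by $C_{a'}\cup N$.

Since $N$ misses the old $C_{a'}$, the only pieces affected are the pieces $Q$ of sets $C_I$ with $a\in I$ that meet $D$. Each is replaced by the components of

- $\overline{Q\setminus N}$, with colour set $I$;
- $Q\cap N$, with colour set $(I\setminus\{a\})\cup\{a'\}$;
- $Q\cap F$, with colour set $I\cup\{a'\}$.

The third set is a properly embedded hypersurface that splits $Q$ into the first two, compatibly with the splitting of $\partial Q$. So (1) persists and we again have a filling. The sets $C_4$, $C_0\cup C_2$ and $C_1\cup C_3$ do not change.

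Now let $(H_0,H_1,H_2)$ be a quasi-trisection.

### Step 1. Colour the handles

Decompose $H_1$ and $H_2$ into 0-handles and 1-handles, with at least one 1-handle in each. Let $C_0$ be the union of the 0-handles of $H_1$, and $C_2$ the union of its 1-handles. Define $C_1,C_3\subset H_2$ in the same way, and put $C_4=\widehat H_0$.

The sets $C_{02}$ and $C_{13}$ consist of the attaching 3-balls. Their boundaries are systems of 2-spheres $S_1\subset\partial H_1$ and $S_2\subset\partial H_2$. Isotopies of $\partial H_i=H_{0i}\cup_\Sigma H_{12}$ extend over $H_i$. So we may move $S_i$ freely in $\partial H_i$, carrying the handles along.

Make $S_i$ transverse to a graph spine of $H_{0i}$, with every sphere meeting the spine. Then expand a thin neighbourhood of the spine onto $H_{0i}$. Every sphere of $S_i$ now meets $H_{0i}$ in a nonempty union of discs. Hence every component of the surface $A_i=S_i\cap H_{12}$ has nonempty boundary. Make $A_1$ and $A_2$ transverse.

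If $A_1\cap A_2$ contains a circle, join it to $\partial A_2$ by an arc in $A_2$ transverse to $A_1$. Push $S_1$ along this arc into $H_{01}$ by a finger move, carrying along every sheet of $S_1$ that the arc meets. This cuts the curves of $A_1\cap A_2$ open at their points on the arc, and it adds only discs to $S_1\cap H_{01}$. So it removes at least one circle and creates none. Repeat until $A_1\cap A_2$ consists of arcs.

By transversality the $C_i$ form a filling, with

$$C_{024}=S_1\cap H_{01},\qquad C_{134}=S_2\cap H_{02},\qquad C_{0123}=A_1\cap A_2.$$

It has the following properties.

**(a)** $(C_4,\ C_0\cup C_2,\ C_1\cup C_3)=(\widehat H_0,H_1,H_2)$.

**(b)** The pieces of $C_0,C_1,C_2,C_3,C_{02},C_{13},C_{024},C_{134},C_{0123}$ are balls.

**(c)** Every 2-dimensional piece has nonempty boundary.

For (c), note that a 2-dimensional piece not listed in (b) is a subsurface of $A_1$ or $A_2$, or a proper subsurface of $\Sigma$.

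### Step 2. Drill

We arrange in addition:

**(d)** Every 3-dimensional piece is a handlebody.

The 3-dimensional pieces in $H_{0i}$ are obtained by cutting a handlebody along discs, so they are handlebodies. By (b), it remains to treat a 3-dimensional piece $P\subset H_{12}$. It lies in $C_a$ for one $a\in\{0,2\}$.

By (c), every component of $\partial P$ contains a 1-dimensional piece. Such a piece either lies in $\Sigma$ or is an arc of $C_{0123}$, which ends on $\Sigma$. So every component of $\partial P$ meets $P\cap\Sigma=P\cap C_4$, which is a union of 2-dimensional pieces.

Take a handle decomposition of $P$ relative to $\partial P$ without 0-handles. Let $D$ be the union of the cores of its 1-handles, extended to $\partial P$. The exterior of these arcs is a handlebody, as one sees by turning the remaining handles upside down. Slide the endpoints of the arcs into the interiors of 2-dimensional pieces in $\Sigma$. Then $D$ misses $C_{a'}$, and we recolour it.

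This replaces $P$ by a handlebody, some 3-balls and some annuli. Each 2-dimensional piece containing endpoints of $D$ is replaced by a punctured copy of itself, some discs and some circles in $\Sigma$. None of these has a colour set listed in (b). All other affected pieces fall under (R1). So (a)–(c) persist, and treating each $P$ in turn gives (d).

### Step 3. Cut

Suppose some piece other than $C_4$ is not a ball. Choose such a piece $P$ of least dimension $d$, and let $J$ be its colour set. By (b), $1\le d\le3$, and $J$ is none of $02$, $13$, $024$, $134$, $0123$. These are the only sets of two, three or four colours that are closed under taking partners. Therefore

$$J\text{ contains a colour }a\ne4\text{ but not its partner }a'.$$

By (c) and (d), $P$ is a circle, a surface with boundary other than a disc, or a handlebody of positive genus. So $P$ contains a nonseparating properly embedded $(d-1)$-ball $D$: a point, an arc, or a meridian disc with nonseparating boundary.

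The set $P\cap C_{a'}$ is a union of *disjoint* $(d-1)$-dimensional pieces in $\partial P$. These are balls, by the minimality of $d$. We can therefore isotope $D$ off them. We also make $\partial D$ transverse to the pieces in $\partial P$.

Now $D$ meets each piece contained in $P$ in a disjoint union of properly embedded codimension-one balls. Indeed, this could fail only if $d=3$ and $\partial D$ lay inside one 2-dimensional piece. That piece would be a disc, whereas $\partial D$ is nonseparating.

Let $Q$ be any other piece meeting $D$, with colour set $I$. Then $J\not\subseteq I$, since otherwise $Q\subset P$. So $D\cap Q$ lies in $\partial Q$ by (1). It is a union of components of $D\cap C_{I\cup J}$, and hence a disjoint union of balls by the previous paragraph.

Recolour $D$. By (R1) and (R2):

- $P$ is cut along $D$;
- the pieces in $\partial P$, which are balls of dimension at most 2, are cut into balls;
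- every other old piece keeps its homeomorphism type;
- all additional pieces are balls.

Thus (a)–(d) persist, and the sum of the first Betti numbers of all the pieces drops by one.

After finitely many cuts, every piece other than $C_4=\widehat H_0$ is a ball. Lemma 4 gives a gem $\Gamma$. By (a) and (2), $\mathcal T(\Gamma)$ is the given quasi-trisection. ∎

## 4. Proof of Theorem 2

Let $L\subset S^3$ be the link of a Kirby diagram of $M$, including its dotted unlink. A *tunnel system* is a family of disjoint arcs, meeting $L$ exactly in their endpoints, such that a regular neighbourhood $U$ of $L$ and the arcs has handlebody exterior $V$. If there are $g-1$ arcs, then $U$ is a handlebody of genus $g$. It consists of solid tori around the components of $L$, joined by $g-1$ one-handles.

The next lemma is the Gay–Kirby construction [GK]. For its relation to tunnel systems see [MSZ, §4] and [A].

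**Lemma 5.** *A tunnel system with $g-1$ arcs gives a B-trisection of $M$ of genus $g$.*

*Proof.* Let $H_1$ be the union of the 0-handle and the 1-handles of $M$. Its boundary is 0-surgery on the dotted unlink. So $\partial H_1=V\cup U'$, where $U'$ is $U$ surgered along the dotted components. Let $U''$ be $U'$ surgered along the framed components. Surgery on the core of a solid torus yields a solid torus, so $U'$ and $U''$ are handlebodies of genus $g$.

Glue $U'\times[0,1]$ to $H_1$ along $U'\times\{0\}$, which does not change the manifold. Attach the 2-handles along the framed components in $U'\times\{1\}$. Let $H_2$ be the union of $U'\times[0,1]$ and the 2-handles. Complete $H_1\cup H_2$ to $M$ by adding $H_0$, which is the 4-handle or an external collar.

A thickened solid torus, together with a 2-handle attached along the core of its top face, is a 4-ball for any framing. Hence $H_2$ consists of 4-balls and copies of $S^1\times B^3$, joined by the thickened tunnels. It is connected, so it is a handlebody. Finally,

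$$H_{01}=V,\qquad H_{12}=U',\qquad H_{02}=(\partial U\times[0,1])\cup U''$$

are handlebodies with common boundary $\partial U$. ∎

**Lemma 6.** *For a connected diagram and $m_\alpha\le g\le s+1$, some $g-1$ of the $s$ vertical arcs at the crossings form a tunnel system.*

*Proof.* First use all $s$ arcs. Then $U$ is a regular neighbourhood of the projection of $L$ to $S^2\subset S^3$. The $s+2$ regions of this projection are discs. So $V$ is a handlebody, made of two balls, above and below $S^2$, and a 1-handle for each region.

Omitting the arc at a crossing $c$ attaches a 2-handle to $V$ along the meridian of that arc. This curve passes over the 1-handles four times, once at each corner of $c$.

The graph whose vertices are the $\beta$-regions and whose edges are the crossings is connected. So we can list the $\beta$-regions as $R_0,\dots,R_n$, where $n=s+1-m_\alpha$, in such a way that each $R_j$ with $j\ge1$ meets an earlier one at a crossing $c_j$. The curve of $c_j$ passes once over the handle of $R_j$. Apart from that, it passes only over handles of $\alpha$-regions and of an earlier $R_i$.

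Put $k=s+1-g\le n$, and omit the arcs at $c_1,\dots,c_k$. The two balls and the 1-handles other than those of $R_1,\dots,R_k$ form a handlebody. The new exterior is obtained from it by attaching, in order, the cancelling pairs $(R_1,c_1),\dots,(R_k,c_k)$. So it is a handlebody, and $s-k=g-1$ arcs remain. ∎

**Proof of Theorem 2.** Lemmas 6 and 5 give a B-trisection of genus $g$. By Theorem 3 it is gem-induced.

The construction is algorithmic. Lemmas 5 and 6 build $\widehat M$, the three sectors and the handles of $H_1,H_2$ explicitly from the diagram. Recolouring consists of subdividing twice and relabelling simplices. The handle decompositions in Step 2 are read from triangulations, with the 0-handles cancelled along a spanning tree. In Step 3, a piece other than $C_4$ is a ball exactly when its first Betti number vanishes.

The remaining choices are the homeomorphisms that position the spheres and arcs in Steps 1 and 2, and the ball $D$ in Step 3. Each has been shown to exist. Each is finite simplicial data, subject only to checkable conditions on incidence and on curves and surfaces. So each can be found, if need be, by enumerating rational subdivisions. Finally, $\Gamma$ is read off as the 1-skeleton of the filling. ∎

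**Remark (disconnected diagrams).** The crossingless diagram of $\mathbb{CP}^2\#\mathbb{CP}^2$ has $s+1=1$, while every trisection of this manifold has genus at least $b_2=2$. So connectedness is necessary in Theorem 2. For a diagram with $r$ connected components, apply Lemma 6 to each and take the connected sum of the splittings $S^3=U\cup V$. This gives a tunnel system for the whole link, and the genera add. In particular, genus $s+r$ is attained. This includes the diagram of $r$ disjoint dotted circles, which [CC1] treats separately.

## 5. Consequences

The *G-trisection genus* $g_{GT}(M)$ of [CC1] is the least genus of a gem-induced trisection of $M$. The *tunnel number* $t(L)$ is the least number of arcs in a tunnel system for $L$. Theorem 3 and Lemmas 5 and 6 give the following.

**Corollary 7.** *The manifold $M$ has a gem-induced trisection if and only if it has a B-trisection, and $g_{GT}(M)$ is then the least genus of a B-trisection. If $M$ is given by a connected Kirby diagram with link $L$ and $s$ crossings, with or without dotted components, then*

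$$g_{GT}(M)\ \le\ t(L)+1\ \le\ \min(m_\alpha,m_\beta)\ \le\ \lfloor s/2\rfloor+1 .$$

In [CC3], a trisection of a closed 4-manifold is said to *arise from a coloured triangulation* if it is gem-induced, or is obtained from a gem-induced trisection by capping the boundary with a 4-dimensional handlebody.

**Corollary 8.** *Every Gay–Kirby trisection of a closed orientable 4-manifold arises from a coloured triangulation.*

*Proof.* If the first sector is a ball, apply Theorem 3. Otherwise remove all of that sector except a collar of its boundary, and apply Theorem 3 to the resulting B-trisection. ∎
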